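\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}{Problem}
\newtheorem*{balinski}{Balinski's Theorem}
\newtheorem*{ww}{Werner and Wotzlaw's Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title{Minimal Linkedness of Polytope Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k(d)$ be the largest $k$ such that the graph of every $d$-polytope is $k$-linked. The best bounds known so far were $\lfloor (d+2)/3\rfloor\le k(d)\le\lfloor (2d+3)/5\rfloor$.

We prove that the upper bound, which is due to Gallivan, exceeds $k(d)$ by at most one in every dimension, and that it equals $k(d)$ for all $d\ge 856$.
\end{abstract}

\section{Introduction}

Larman and Mani~\cite{LM} asked whether the graph of every $d$-polytope is $\lfloor d/2\rfloor$-linked; see also \cite[Problem 20.2.6]{Kalai}. The answer is negative. What remains of their question is the following problem, studied by Werner and Wotzlaw~\cite{WW}:
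\begin{quote}
Determine the largest integer $k(d)$ such that any $k(d)$ disjoint pairs of vertices of a $d$-polytope can be joined by vertex-disjoint paths in its graph.
\end{quote}
Gallivan~\cite{Gallivan} proved $k(d)\le\lfloor(2d+3)/5\rfloor$. His examples are iterated pyramids over joins of quadrilaterals. They fail to be $k$-linked because they have $k$ disjoint missing edges but fewer than $3k$ vertices. In the other direction, Larman and Mani obtained $k(d)\ge\lfloor(d+1)/3\rfloor$, and Werner and Wotzlaw raised this to $\lfloor(d+2)/3\rfloor$. To our knowledge these have remained the best general bounds; compare \cite[Chapter 4]{PV}. Sharp results are known for simplicial polytopes~\cite{LM}, cubical polytopes~\cite{BPU}, and polytopes with few vertices~\cite{WW}.

We close the gap between $d/3$ and $2d/5$. In Section~\ref{sec:lower} we show that
\[
k(d)\ \ge\ \left\lfloor\frac{2d+3}{5}\right\rfloor-1\qquad\text{for all } d,
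\]
and in Section~\ref{sec:exact} that
\[
k(d)\ =\ \left\lfloor\frac{2d+3}{5}\right\rfloor\qquad\text{for all } d\ge 856.
\]

The earlier lower bounds rest on Gr\"unbaum's subdivision of $K_{d+1}$~\cite{Gruenbaum}, and they spend about three branch vertices on each pair. We use a different structure. If a polytope has a simplex face on $2k$ vertices, then it is $k$-linked by an observation in~\cite{WW}. If not, we start from a $K_{d+1}$ minor and repeatedly trade one branch set for \emph{two} vertices, each adjacent to almost all remaining branch sets. For $d\approx5k/2$, about $k/2$ trades leave a complete minor of order about $2k$ together with $k$ such vertices. Section~\ref{sec:graphs} shows that this suffices for a linkage, by a counting argument combined with the contraction method of Robertson and Seymour~\cite{RS}. To remove the final error of one we use Werner and Wotzlaw's classification of the polytopes whose simplex faces are as small as possible.

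\subsection*{Definitions and preliminaries}

Given $k$ disjoint pairs of vertices of a graph, called \emph{terminals}, a \emph{linkage} is a family of $k$ disjoint paths, one joining each pair. A graph on at least $2k$ vertices is \emph{$k$-linked} if every choice of $k$ pairs has a linkage. A polytope $P$ is $k$-linked if its graph $G(P)$ is. A vertex set is \emph{connected} if it induces a connected subgraph, and two disjoint sets are \emph{adjacent} if an edge joins them. A \emph{separation} of a graph is a pair $(A_1,A_2)$ of sets covering all vertices, with no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is $|A_1\cap A_2|$.

For background on polytopes see~\cite{Ziegler}. We write $f_0(P)$ for the number of vertices and $\gamma(P)=f_0(P)-\dim P-1$. The join is denoted by $*$. In set operations a face stands for its set of vertices. The empty face has dimension $-1$. A face $F$ \emph{covers} a face $E$ if $E$ is a facet of $F$.

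We need two theorems.

\begin{balinski}[\cite{Balinski}]
The graph of a $d$-polytope is $d$-connected.
\end{balinski}

\begin{ww}[{\cite[Theorem 3.8]{WW}}]
Let $T$ be a polytope with $\gamma(T)\le\dim T$ and without a simplex face of dimension $\dim T-\gamma(T)+1$. Then, combinatorially,
\begin{equation}\label{eq:join}
T=\Delta*Q_1*\cdots*Q_j ,
\end{equation}
where $\Delta$ is a possibly empty simplex, each $Q_i$ is a direct sum of two simplices of positive dimension, and $j=\gamma(T)$.
\end{ww}

We also use three elementary facts.
\begin{enumerate}[(F1)]
\item A $2k$-connected graph with a $k$-linked subgraph is $k$-linked \cite[Lemma 3.1]{WW}.
\item If $F$ covers $E$, then $F\setminus E$ is connected and every vertex of $E$ has a neighbor in it.
\item Let $E$ be a face of $F$, and let $f$ be an affine function that vanishes on $E$ and is negative somewhere on $F$. Then $f$ is negative on $F'\setminus E$ for some face $F'$ of $F$ that covers $E$.
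\end{enumerate}
For (F2), take an affine function that is zero on $E$ and positive on $F\setminus E$, and follow increasing paths to the face where it is maximal. Fact (F3) is trivial for $E=\emptyset$. Otherwise, project along the affine hull of $E$. The image of $F$ spans a pointed cone, whose extreme rays correspond to the faces covering $E$.

\section{Linkages in graphs with a large frame}
\label{sec:graphs}

This section concerns graphs only. We first shrink a counterexample until it has about as many vertices as a given minor, and then we construct a linkage in the small graph.

\subsection{A reduction for minors}

Let $H$ be a graph and $R\subseteq V(H)$. An \emph{$R$-rooted model} of $H$ in $G$ consists of disjoint nonempty connected sets $B_h\subseteq V(G)$ for $h\in V(H)$, and a \emph{root} in $B_h$ for each $h\in R$. For every edge $hh'$ of $H$ we require that $B_h$ and $B_{h'}$ are adjacent, and that their roots are adjacent if $h,h'\in R$.

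The next proof adapts the argument of Robertson and Seymour~\cite{RS} for complete minors. Other versions for incomplete minors appear in~\cite{BT,CGKPW}.

\begin{lemma}\label{lem:reduce}
Let $G$ be $2k$-connected but not $k$-linked, and let $(B_h)$ be an $R$-rooted model in $G$ of a graph $H$ on at least $2k$ vertices. Then there are a graph $\Gamma$, a set $Z$ of $2k$ paired terminals without a linkage in $\Gamma$, a partition of $V(\Gamma)$ into sets $C_h$ with $1\le|C_h|\le|B_h|$, and a root in $C_h$ for each $h\in R$, with the following properties.
\begin{enumerate}[\rm(a)]
\item Each $C_h$ consists either of terminals or of a single non-terminal. We call non-terminals \emph{free}.
\item If $hh'\in E(H)$ and $C_h$ contains no terminal, then $C_h$ and $C_{h'}$ are adjacent.
\item If $hh'\in E(H)$ and $h,h'\in R$, then the roots of $C_h$ and $C_{h'}$ are adjacent.
\item Every $X\subseteq Z$ that contains no root and no entire set $C_h$ has at least $|X|$ free neighbors.
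\end{enumerate}
\end{lemma}

\begin{proof}
Consider graphs $\Gamma$ with $2k$ paired terminals $Z$ that have no linkage, disjoint sets $C_h$ with $1\le|C_h|\le|B_h|$, and roots. Call a separation $(A_1,A_2)$ \emph{admissible} if $Z\subseteq A_1$, and $A_2$ contains all roots and meets every $C_h$. We speak of a \emph{configuration} if (b), (c) and the following two conditions hold.
\begin{enumerate}[(a)]\setcounter{enumi}{4}
\item Each $C_h$ is connected, or all of its components contain terminals.
\item Every admissible separation has order at least $2k$.
\end{enumerate}
The graph $G$ gives a configuration. Indeed, both sides of an admissible separation have at least $2k$ vertices, so (f) follows from $2k$-connectivity. Choose a configuration with as few vertices as possible.

\emph{Step 1: No admissible separation of order $2k$ has $A_1\setminus A_2\neq\emptyset$.}
Suppose $(A_1,A_2)$ is one, and put $Z'=A_1\cap A_2$. A set of fewer than $2k$ vertices separating $Z$ from $Z'$ in $\Gamma[A_1]$ would violate (f). By Menger's theorem, $\Gamma[A_1]$ therefore contains $2k$ disjoint paths from $Z$ to $Z'$. Transfer the pairing along them to $Z'$. The new pairs have no linkage in $\Gamma[A_2]$.

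We check that $\Gamma[A_2]$, $Z'$ and the sets $C_h\cap A_2$ form a smaller configuration. A component of $C_h\cap A_2$ that avoids $Z'$ is a component of $C_h$ without terminals. So it equals $C_h$, and all its neighbors lie in $A_2$. This gives (e) and (b). Condition (c) holds because all roots lie in $A_2$. If $(A_1',A_2')$ is admissible in $\Gamma[A_2]$, then $(A_1\cup A_1',A_2')$ is admissible in $\Gamma$ and has the same order. This gives (f), and we have a contradiction.

\emph{Step 2: Every edge with a non-terminal end joins two different sets $C_h$.}
Otherwise contract such an edge. The new vertex is a terminal, a root, or a member of $C_h$ whenever one of the two ends was. There is still no linkage, no set $C_h$ grows, and (b), (c), (e) persist. By minimality the new graph has an admissible separation of order less than $2k$. Undoing the contraction gives an admissible separation $(A_1,A_2)$ of $\Gamma$. By (f) it has order exactly $2k$, and both ends of the edge lie in $A_1\cap A_2$. Then $A_1\cap A_2\neq Z$, so some terminal lies in $A_1\setminus A_2$. This contradicts Step~1.

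Now let $v$ be a vertex in none of the sets $C_h$. If $v\notin Z$, then $v$ is isolated by Step~2 and could be deleted. If $v\in Z$, then all its neighbors are terminals, and $(Z,V(\Gamma)\setminus\{v\})$ violates (f). Hence the sets $C_h$ partition $V(\Gamma)$. A non-terminal has no neighbor in its own set, so (a) follows from (e). Finally, let $X$ be as in (d) and let $N$ be its set of free neighbors. The separation $(Z\cup N,V(\Gamma)\setminus X)$ is admissible and has order $2k-|X|+|N|$, so (d) follows from (f).
\end{proof}

\subsection{A sufficient condition for linkedness}

\begin{defn}
An \emph{$(n,\ell,c)$-frame} in a graph consists of $n$ disjoint, pairwise adjacent, nonempty connected sets, and $\ell$ vertices outside these sets, each of which has a neighbor in all but at most $c$ of the sets.
\end{defn}

Deleting sets or vertices from a frame leaves a frame with the same $c$.

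\begin{lemma}\label{lem:frame-linked}
Let $k,c\ge1$. Every $2k$-connected graph with a $(2k+3c-1,\,k,\,c)$-frame is $k$-linked.
\end{lemma}

\begin{proof}
The frame is a model of a graph $H$ that consists of a clique $K$ of size $2k+3c-1$ and an independent set $Y$ of size $k$. Each vertex of $Y$ has at most $c$ non-neighbors in $K$. Suppose the assertion fails, and apply Lemma~\ref{lem:reduce} with $R=\emptyset$. We shall find a linkage in $\Gamma$.

If $|C_h|=1$, we identify $h$ with the element of $C_h$. This applies to all $h\in Y$. The other sets $C_h$ are called \emph{crowded}. Let $\mu\le k$ be their number and $M\subseteq Z$ their union.

A \emph{placement} assigns a \emph{position} to every terminal. The position of $z\notin M$ is $z$ itself, and the position of $z\in M$ is a free neighbor of $z$. Terminals from different pairs must have different positions.

Placements exist by Hall's theorem. To see this, put $e=|M|-\mu$. The terminals occupy $2k-e$ sets, so there are at least $e+3c-1$ free vertices in $K$ and at least $e+k$ free vertices in total. If $X\subseteq M$ contains exactly $t$ crowded sets, then $|X|\le e+t$. For $t=0$, Hall's condition is (d). For $1\le t\le c$, every free vertex of $K$ is a neighbor of $X$ by (b). For $t>c$, every free vertex is a neighbor of $X$. So Hall's condition holds in each case.

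A pair is \emph{closed} if its positions coincide, or if they are adjacent in $H$ and at least one of them is free. By (b), a closed pair is joined by a path through its positions. All other pairs are \emph{open}. Let $p$ be the number of open pairs, $p_Y$ the number of open pairs with a position in $Y$, and $q$ the number of pairs whose positions coincide. Choose the placement so that
\begin{quote}
$p-q$ is minimal and, subject to this, as few vertices of $K$ as possible are positions.
\end{quote}
Let $U$ be the set of free vertices that are not positions, and put $U_K=U\cap K$ and $U_Y=U\cap Y$. Counting the vertices of $H$ gives
\begin{equation}\label{eq:U}
|U|=|V(H)|-\mu-(2k-q)=k+3c-1-\mu+q .
\end{equation}
A vertex of $U$ that is adjacent in $H$ to both positions of an open pair \emph{completes} that pair to a path in $\Gamma$. We must join all open pairs using disjoint subsets of $U$.

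\medskip
\emph{Claim 1. Let $y\in U_Y$, and let $p_y$ be the number of open pairs with a position that is not adjacent to $y$ in $H$. Then $|U_K|\ge p_y+2c-1$.}

Note that $p_y\ge p_Y$, because $Y$ is independent. Fix a pair. Let $n$ be the number of its terminals that lie in $M$ and are adjacent to $y$. Let $m$ be the number of its distinct positions that are adjacent to $y$ in $H$; these lie in $K$. Let $\varepsilon=1$ if the pair is counted by $p_y$, and $\varepsilon=0$ otherwise. We show that
\begin{equation}\label{eq:pair}
n+m+\varepsilon\le2 .
\end{equation}
For $n=0$ this is immediate. For $n=2$ we could move both terminals to $y$. By the choice of the placement, their positions already coincide and lie outside $K$. So $m=\varepsilon=0$.

Let $n=1$. Write the pair as $\{s,t\}$, where $s\in M$ is adjacent to $y$. If the positions coincide, then $m\le1$ and $\varepsilon=0$. Otherwise consider moving $s$ to $y$, which does not change $q$. If the position of $t$ is adjacent to $y$ in $H$, then the pair is closed after the move. Hence it was closed before, and the position of $s$ is not in $K$. So $m=1$ and $\varepsilon=0$. If the position of $t$ is not adjacent to $y$ in $H$, then $m\le1$. If in addition $\varepsilon=1$, then the move does not increase $p$, so the position of $s$ is not in $K$ and $m=0$. This proves~\eqref{eq:pair}.

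Each neighbor $h\notin U$ of $y$ in $H$ is either a position or the index of a crowded set. In the second case $C_h$ contains a neighbor of $y$, by (b). Summing~\eqref{eq:pair} over all pairs shows that there are at most $2k-p_y$ such $h$. Since $y$ has at least $2k+2c-1$ neighbors in $H$, Claim~1 follows.

\medskip
\emph{Claim 2. We have $|U|\ge p+2c$.}

For $w\in U_K$, let $x(w)$ be the number of open pairs that contain a terminal of $M$ adjacent to $w$. By (b), every crowded set contains a neighbor of $w$. If both terminals of a pair lie in $M$ and are adjacent to $w$, then their positions coincide, since otherwise we could move both to $w$. Hence $\mu\le(k-p)+q+x(w)$, and~\eqref{eq:U} gives
\begin{equation}\label{eq:x}
|U|\ge p+3c-1-x(w).
\end{equation}

Consider an open pair $\{s,t\}$ in which $s\in M$ has a neighbor in $U_K$. Then $t$ is not also a terminal of $M$ with a neighbor in $U_K$, or we could close the pair by moving both. For the same reason, no neighbor of $s$ in $U_K$ is adjacent in $H$ to the position of $t$. So this position lies in $Y$, and $s$ has at most $c$ neighbors in $U_K$. It follows that $\sum_{w\in U_K}x(w)\le c\,p_Y$.

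Put $u=|U_K|$. We show that $p_Y<u$. If $U_Y\neq\emptyset$, this follows from Claim~1. If $U_Y=\emptyset$, then $u=|U|\ge3c-1>c$ by~\eqref{eq:U}. If we had $p_Y\ge u$, averaging~\eqref{eq:x} over $w$ would give the contradiction
\[
u\ \ge\ 3c-1+p_Y\Bigl(1-\frac cu\Bigr)\ \ge\ 3c-1+u-c\ >\ u .
\]
Thus $p_Y<u$, and some $w$ has $x(w)\le c-1$. Now~\eqref{eq:x} proves Claim~2.

\medskip
We have $|U_K|\ge p_Y+2c-1$, by Claim~1 if $U_Y\ne\emptyset$ and by Claim~2 otherwise. Treat the $p_Y$ open pairs with a position in $Y$ one after another, using vertices of $U_K$. For each pair but the last, at least $2c+1$ vertices are available, and one of them completes the pair. For the last pair at least $2c>c$ vertices are available. Each position has a neighbor among them, and these neighbors are equal or adjacent. Altogether we use at most $p_Y+1$ vertices of $U_K$.

The other $p-p_Y$ open pairs have both positions in $K$, so any vertex of $U_K$ completes any of them. First complete them with distinct vertices of $U_Y$ for as long as this is possible. If $U_Y$ is used up, then by Claim~2 enough vertices of $U_K$ remain for the rest. If some $y\in U_Y$ is left, then it completes none of the remaining pairs, so there are at most $p_y-p_Y$ of them. By Claim~1, at least $p_y-p_Y+2c-2$ vertices of $U_K$ remain. In both cases we obtain a linkage in $\Gamma$, a contradiction.
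\end{proof}

\section{A lower bound on minimal linkedness of polytopes}
\label{sec:lower}

We now construct frames in the graph of a $d$-polytope $P$. For the lower bound in this section it is enough to start from a simplex face. We allow all faces of the form~\eqref{eq:join}, since they are needed in Section~\ref{sec:exact}.

\subsection{Frames in polytope graphs}

A \emph{join face} of $P$ is a nonempty face $T$ of the form~\eqref{eq:join}. Fix such a face. The proper faces of $Q_i$ are simplices, and its facets arise by omitting one vertex from each summand. Choose a facet of each $Q_i$, and let $S$ be the join of $\Delta$ with these facets. Then $S$ is a simplex face of $T$.

We partition the vertices of $T$ into \emph{cells}. Each vertex of $S$ forms a cell, and for each $i$ the two vertices of $Q_i\setminus S$ form a cell. There are $|S|+j=\dim T+1$ cells. Two vertices of $T$ are non-adjacent only if they form a one-dimensional summand of some $Q_i$. Therefore:
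\begin{equation}\label{eq:missing}
\text{The missing edges of $T$ are disjoint, and each has exactly one end in $S$.}
\end{equation}
In particular, the cells are connected and pairwise adjacent.

A face of $T$ is \emph{standard} if it meets each $Q_i$ either in all of $Q_i$ or in a subset of $S$. A standard face is a union of cells. Put $\theta=1$ if $T$ is a simplex and $\theta=3$ otherwise.

\begin{lemma}\label{lem:standard}
Let $E$ be a nonempty standard face.
\begin{enumerate}[\rm(i)]
\item There is a cell $\alpha\subseteq E$ such that $E\setminus\alpha$ is a standard facet of $E$.
\item Every face of $E$ of codimension at most $t$ contains a standard face that has all but at most $\theta t$ of the cells of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The face $E$ is the join of a face of $S$ with some of the $Q_i$. For (i), take $\alpha=Q_i\setminus S$ if $E$ contains some $Q_i$, and take any vertex otherwise.

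For (ii), recall that the faces of a join are the joins of faces of the factors, and that codimensions add. In the simplex factor, a face of codimension $t_0$ misses $t_0$ cells. In $Q_i$, a face of codimension $t_i\ge1$ is a simplex that misses $t_i+1$ vertices. We replace it by its intersection with $S$, which misses at most $t_i+2\le3t_i$ cells of $Q_i$.
\end{proof}

\begin{defn}
Let $F$ be a face of $P$ such that $F\cap T$ is standard. An \emph{$(\ell,c)$-attachment} in $F$ consists of $\ell$ vertices of $F\setminus T$ and disjoint connected sets $B_\alpha$, one for each cell $\alpha\subseteq F$, with
\[
\alpha\subseteq B_\alpha\subseteq\alpha\cup(F\setminus T).
\]
The $\ell$ vertices lie outside these sets, and each has a neighbor in all but at most $c$ of them.
\end{defn}

Attachments in faces that are disjoint outside $T$ can be \emph{combined}. We keep all their vertices, and for each cell $\alpha$ we take the union of $\alpha$ with the sets $B_\alpha$ that occur. These unions are again disjoint and connected.

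\begin{lemma}\label{lem:attach}
Let $F$ be a face of $P$ such that $E=F\cap T$ is standard and $F$ covers $E$. If $|F\setminus T|\ge\ell\ge1$, then $F$ has an $(\ell,\theta(\ell-1))$-attachment.
\end{lemma}

\begin{proof}
We use induction on $\dim F$, for all $\ell$ simultaneously. If $E=\emptyset$, then $F$ is a vertex and the claim is trivial. Otherwise take $\alpha$ as in Lemma~\ref{lem:standard}(i), and let $F_1$ be the facet of $F$ other than $E$ that contains $E_1=E\setminus\alpha$. Then $F_1\cap T=E_1$, and $F_1$ covers $E_1$.

If $|F_1\setminus T|\ge\ell$, apply induction to $F_1$ and add the set $B_\alpha=F\setminus F_1$. By (F2) this set is connected and contains a neighbor of every vertex of $F_1$. So we may assume $|F_1\setminus T|<\ell$.

We construct further proper faces $F_2,F_3,\dots$ of $F$ such that each $F_i$ covers the standard face $E_i=F_i\cap T$ and the sets $F_i\setminus T$ are disjoint. We stop once these sets have at least $\ell$ elements in total. Suppose that
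\[
O=(F_1\cup\dots\cup F_{i-1})\setminus T
\]
has $t_i$ elements, where $1\le t_i<\ell$. The polytope $\operatorname{conv}(E\cup O)$ has the same dimension as $F$, but it misses some vertex $z$ of $F$. Hence there is an affine function $f$ that is nonnegative on $E\cup O$, vanishes on a facet $D$ of $\operatorname{conv}(E\cup O)$, and satisfies $f(z)<0$.

Now $\dim D=\dim E$, and $D$ has at most $t_i$ vertices outside $E$. So $D\cap E$ is a face of $E$ of codimension at most $t_i$. By Lemma~\ref{lem:standard}(ii) it contains a standard face $E_i$ that misses at most $\theta t_i$ cells of $E$. By (F3) there is a face $F_i$ of $F$ that covers $E_i$, with $f<0$ on $F_i\setminus E_i$. Thus $F_i\cap T=E_i$ and $F_i\cap O=\emptyset$, as required.

Put $t_1=0$ and $\ell_i=\min\{|F_i\setminus T|,\ \ell-t_i\}$, so that $\sum_i\ell_i=\ell$. By induction each $F_i$ has an $(\ell_i,\theta(\ell_i-1))$-attachment. Combine these. A vertex from $F_1$ misses at most $1+\theta(\ell_1-1)\le\theta(\ell-1)$ of the resulting sets, because $\ell_1<\ell$. For $i\ge2$, a vertex from $F_i$ misses at most $\theta t_i+\theta(\ell_i-1)\le\theta(\ell-1)$ of them.
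\end{proof}

The next lemma fills up the frame with the successive differences of a chain of faces. Obtaining a complete minor from such a chain is the idea behind Gr\"unbaum's theorem~\cite{Gruenbaum}. The differences form a dominating model in the sense of~\cite{IW}.

\begin{lemma}\label{lem:frames}
Let $T$ be a join face of codimension $r$ in $P$, and let $\ell\ge2$. Suppose that every face covering $T$ has at least $\ell$ vertices outside $T$. Put $c=\theta(\ell-1)$. Then $P$ has an $(\ell r,c)$-attachment. Moreover, for all $0\le j'\le j$ and $0\le r'\le r$ the graph $G(P)$ has a
\[
(d+1-j'-r',\ \ 2j'+\ell r',\ \ c)\text{-frame}.
\]
\end{lemma}

\begin{proof}
Choose faces $T=T_0\subset T_1\subset\dots\subset T_r=P$, each covering the previous one. Apply (F3) to a function that is zero on $T_{i-1}$ and negative on $T_i\setminus T_{i-1}$. This gives a face $F_i$ covering $T$ with $F_i\setminus T\subseteq T_i\setminus T_{i-1}$. By Lemma~\ref{lem:attach}, each $F_i$ has an $(\ell,c)$-attachment. Combining the first $r'$ of them gives an $(\ell r',c)$-attachment in $T_{r'}$. For $r'=r$ this is the first assertion.

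Select $j'$ of the two-element cells. The sets of the frame are the sets $B_\alpha$ for the $\dim T+1-j'$ other cells, and the sets $T_i\setminus T_{i-1}$ for $r'<i\le r$. They are connected and pairwise adjacent by~\eqref{eq:missing} and (F2). The vertices of the frame are the $\ell r'$ vertices of the attachment and the $2j'$ vertices of the selected cells. By (F2), all of them have neighbors in each $T_i\setminus T_{i-1}$ with $i>r'$. By~\eqref{eq:missing}, a vertex of a selected cell misses at most one of the sets $B_\alpha$.
\end{proof}

\subsection{A lower bound in all dimensions}

\begin{theorem}\label{thm:all}
Every $d$-polytope is $\lfloor(2d-2)/5\rfloor$-linked. Hence, for all $d\ge1$,
\[
\left\lfloor\frac{2d+3}{5}\right\rfloor-1\ \le\ k(d)\ \le\ \left\lfloor\frac{2d+3}{5}\right\rfloor .
\]
\end{theorem}

\begin{proof}
The upper bound is Gallivan's~\cite{Gallivan}; see also \cite[Corollary 3.6]{WW}. Let $P$ be a $d$-polytope and $k=\lfloor(2d-2)/5\rfloor$. We may assume $k\ge1$. Then $d\ge2k+1+\lceil k/2\rceil$, and $G(P)$ is $2k$-connected by Balinski's theorem.

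Let $T$ be a simplex face of largest dimension. If $f_0(T)\ge2k$, we are done by (F1). Otherwise $T$ has codimension $r\ge d+2-2k\ge\lceil k/2\rceil$. A face covering $T$ is not a simplex, so it has at least two vertices outside $T$. Apply Lemma~\ref{lem:frames} with $\theta=1$, $\ell=2$, $j'=0$ and $r'=\lceil k/2\rceil$. Since $d+1-r'\ge2k+2$, we obtain a $(2k+2,k,1)$-frame. By Lemma~\ref{lem:frame-linked}, $P$ is $k$-linked.
\end{proof}

\section{Minimal linkedness in high dimensions}
\label{sec:exact}

To reach Gallivan's bound we replace the simplex face by a suitable join face $T$. Every face covering it will have at least three further vertices. If $T$ has large codimension, the additional vertices make up for the constant lost in Lemma~\ref{lem:frame-linked}. If its codimension is small, we work directly with the almost complete graph $G(T)$.

\subsection{Polytopes with a large join face}

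\begin{lemma}\label{lem:large}
Let $k\ge343$ and $2d+3\ge5k$. Let $T$ be a join face of codimension $r\le34$ in a $d$-polytope $P$, with $f_0(T)\ge3k-2r$. Suppose that every face covering $T$ has at least two vertices outside $T$. Then $P$ is $k$-linked.
\end{lemma}

\begin{proof}
The graph $G(P)$ is $2k$-connected. By~\eqref{eq:missing}, the two ends of a missing edge of $T$ are adjacent to all other vertices of $T$. So if $f_0(T)\ge3k$, then $T$ is $k$-linked and (F1) applies. Assume from now on that $f_0(T)\le3k-1$. Then
\begin{equation}\label{eq:j}
j=f_0(T)-(d+1-r)\le\frac{k-1}{2}+r .
\end{equation}

By Lemma~\ref{lem:frames}, $P$ has a $(2r,3)$-attachment. Let $Y$ be its set of $2r$ vertices. For every two-element cell $\alpha$, divide $B_\alpha$ into two connected sets that each contain one vertex of $\alpha$. We now have a set $B_v\ni v$ for every vertex $v$ of $T$.

Let $H$ arise from $G(T)$ by adding $Y$, where $y\in Y$ is joined to $v$ if $y$ has a neighbor in $B_v$. Then $H$ has at least $3k$ vertices. Each $y\in Y$ has a neighbor in all but at most three cells. Hence, in $H$, it has at least $d-r-2$ neighbors, at most $j+3$ non-neighbors in $T$, and at most three non-neighbors in $S$.

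The sets $B_v$ and the singletons of $Y$ form a model of $H$, rooted at the vertices of $T$. Suppose $P$ is not $k$-linked, and apply Lemma~\ref{lem:reduce}. Identify each $v\in T$ with the root of $C_v$, and each $y\in Y$ with the single element of $C_y$. By (c), $G(T)$ is a subgraph of $\Gamma$. By (b), an edge $yv$ of $H$ is an edge of $\Gamma$ whenever $v\in T$ is free.

Let $M$ be the set of terminals not in $V(H)$. By (d) and Hall's theorem, $M$ can be matched into the free vertices. Choose a matching that uses as many vertices of $Y$ as possible. The \emph{position} of a terminal in $M$ is the vertex matched to it, and every other terminal is its own position. Let $U$ be the set of vertices of $H$ that are not positions. All of them are free, and $|U|\ge k$. If $b\le2r$ is the number of positions in $Y$, then
\begin{equation}\label{eq:UT}
|U\cap T|=f_0(T)-(2k-b)\ge k-2r+b .
\end{equation}

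A pair whose positions form an edge of $T$ is already joined. Call a pair \emph{diagonal} if its positions form a missing edge of $T$, and let $\nu$ be the number of diagonal pairs. Any vertex of $U\cap T$ completes any diagonal pair to a path. All remaining pairs have a position in $Y$.

\medskip
\emph{Case 1: $\nu\le k-2r$.}
Each $y\in Y$ has at least
\[
d-r-2-2k\ \ge\ \frac{k-7}{2}-r\ \ge\ 2r+1
\]
neighbors in $U\cap T$, and each vertex of $T$ has at most one non-neighbor in $T$. So we can join the pairs with a position in $Y$ greedily, spending at most one vertex of $U\cap T$ for each position in $Y$. By~\eqref{eq:UT}, at least $k-2r\ge\nu$ vertices of $U\cap T$ remain for the diagonal pairs.

\medskip
\emph{Case 2: $\nu\ge k-2r+1$.}
There are $2j$ vertices in $T\setminus S$, and by~\eqref{eq:missing} at least $\nu$ of them are positions. By~\eqref{eq:j}, at most $2j-\nu\le4r-2$ of them lie in $U$. Hence~\eqref{eq:UT} gives
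\[
|U\cap S|\ \ge\ k-6r+2\ \ge\ 2r+6 .
\]
Every position has at most three non-neighbors in $U\cap S$. So the at most $2r$ pairs with a position in $Y$ can be completed greedily, each by a single vertex of $U\cap S$.

Next let $y\in U\cap Y$. At most $j+3$ diagonal pairs have a position that is not adjacent to $y$ in $H$. Suppose that a position $v\in T$ is adjacent to $y$ in $H$ but not in $\Gamma$. By (b), $y$ is then adjacent to a terminal $z\in M\cap C_v$. This terminal is matched into $Y$, since otherwise we could match it to $y$ instead. So there are at most $b$ such positions $v$. The number of diagonal pairs that $y$ completes is therefore at least
\[
\nu-j-3-b\ \ge\ \frac{k-3}{2}-3r-b\ \ge\ 2r-b\ =\ |U\cap Y| ,
\]
where we used~\eqref{eq:j} and $k\ge343\ge10r+3$. Thus all vertices of $U\cap Y$ can be used to complete distinct diagonal pairs. So far no pair has used more than one vertex of $U$, and $|U|\ge k$. Hence enough vertices of $U\cap T$ remain for the other diagonal pairs.

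\medskip
In both cases $\Gamma$ has a linkage, a contradiction.
\end{proof}

\subsection{The exact value}

\begin{theorem}\label{thm:exact}
For all $d\ge856$,
\[
k(d)=\left\lfloor\frac{2d+3}{5}\right\rfloor .
\]
\end{theorem}

\begin{proof}
Put $k=\lfloor(2d+3)/5\rfloor$, so that $k\ge343$ and $2d+3\ge5k$. By Gallivan's bound it suffices to show that every $d$-polytope $P$ is $k$-linked. Its graph is $2k$-connected. Let $a$ be the largest number of vertices of a simplex face of $P$. By (F1) we may assume $a\le2k-1$.

Choose a face $T$ that is inclusion-maximal subject to
\[
\dim T-\gamma(T)=a-1 .
\]
Such faces exist, since a largest simplex face satisfies this equation. As $T$ has no simplex face of dimension $a$, Werner and Wotzlaw's theorem shows that $T$ is a join face with $j=\gamma(T)$. Its simplex face $S$ has $\dim T+1-j=a$ vertices.

Let $F$ cover $T$. If $|F\setminus T|=1$, then $F$ is a pyramid over $T$ and has a simplex face on $a+1$ vertices. If $|F\setminus T|=2$, then $\dim F-\gamma(F)=a-1$, contrary to the maximality of $T$. Hence $|F\setminus T|\ge3$. The codimension $r$ of $T$ satisfies
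\begin{equation}\label{eq:jr}
j+r=d+1-a\ge d+2-2k .
\end{equation}

If $r\le34$, then~\eqref{eq:jr} gives
\[
f_0(T)=d+1-r+j\ \ge\ 2d+3-2k-2r\ \ge\ 3k-2r ,
\]
and $P$ is $k$-linked by Lemma~\ref{lem:large}.

Now let $r\ge35$, and put $N=d-2k-16$. Then $N\ge(k-35)/2\ge35$, and $N\le j+r$ by~\eqref{eq:jr}. So $r'=\min\{r,N\}$ and $j'=N-r'$ satisfy $r'\ge35$ and $0\le j'\le j$. Lemma~\ref{lem:frames} with $\ell=3$ yields a frame with $c\le6$. It has $d+1-N=2k+17$ sets, and its number of vertices is
\[
2j'+3r'=2N+r'\ge k .
\]
By Lemma~\ref{lem:frame-linked} with $c=6$, the polytope $P$ is $k$-linked.
\end{proof}

\section{Conclusions and open problems}

Table~\ref{tab:values} compares Theorems~\ref{thm:all} and~\ref{thm:exact} with the earlier bounds. Theorem~\ref{thm:all} improves on $\lfloor(d+2)/3\rfloor$ for the first time at $d=21$, and it does so for every $d\ge29$.

\begin{table}[ht]
\centering
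\begin{tabular}{rcc}
$d$ & earlier range & $k(d)$\\
\hline
21 & 7--9 & 8, 9\\
50 & 17--20 & 19, 20\\
100 & 34--40 & 39, 40\\
500 & 167--200 & 199, 200\\
856 & 286--343 & 343\\
1000 & 334--400 & 400
\end{tabular}
\caption{Values that remain possible for $k(d)$.}
\label{tab:values}
\end{table}

Below dimension $856$ our results leave two candidates for $k(d)$, and only finitely many dimensions are now undecided. We have not tried to optimize the threshold. Our estimates are too coarse for very small $d$, and in particular they do not settle whether all $6$-polytopes are $3$-linked \cite[Problem 1]{WW}.

\begin{prob}
Does $k(d)=\lfloor(2d+3)/5\rfloor$ hold for every $d\ge1$?
\end{prob}

The constant in Lemma~\ref{lem:frame-linked} may not be optimal. A positive answer to the next question would show, by the proof of Theorem~\ref{thm:all}, that every $d$-polytope is $\lfloor2d/5\rfloor$-linked. This would settle all dimensions $d\equiv0,3\pmod5$.

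\begin{prob}
Is every $2k$-connected graph with a $(2k+1,k,1)$-frame $k$-linked?
\end{prob}

\end{document}
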